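# Uniqueness of charged rotating toroidal black holes in the (1+3)-dimensional Einstein-power-Maxwell theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a uniqueness theorem for stationary toroidal black holes in four-dimensional Einstein-power-Maxwell theory with a negative cosmological constant. It holds for every power $1/2<s\le1$, including Maxwell's theory. We assume no spatial symmetry and no smallness of the charge or the rotation. The horizon is non-degenerate, and its generator is timelike outside it. Under the boundary and regularity conditions stated below, the black hole must be a boost of the static homogeneous solution. The proof combines the focusing of light sent in from infinity with a spinorial mass bound that remains valid in the presence of caustics.

## 1. Introduction

An isolated black hole of Einstein-Maxwell theory is expected to be fixed by a few numbers. For asymptotically flat spacetimes this is the content of the classical uniqueness theorems [1]. A negative cosmological constant allows more horizon topologies, among them the rotating toroidal black holes of Lemos [2] and their charged versions [3].

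These solutions have been extended to non-linear electrodynamics. In the Einstein-power-Maxwell (EpM) theory, the Lagrangian is a power $s$ of the Maxwell invariant [4]. Panotopoulos and Rincón [5] obtained its charged toroidal black holes to first order in the rotation, together with their Smarr formula. The corresponding metric for finite rotation was given by Hendi [6], and other Lagrangians are treated in [7]. All these works start from an ansatz whose unknowns depend only on the radius.

Whether other solutions exist is a separate question. Anti-de Sitter electrovacuum does admit black holes without spatial symmetry when the boundary potential varies [8,9]. Uniqueness is known for several classes of static *vacuum* black holes [10,11], and Harvie and Wang [12] have treated the toroidal ones. We know of no corresponding theorem for charged toroidal black holes, even for static solutions of Maxwell's theory.

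Here we prove such a theorem for $1/2<s\le 1$, for static and rotating black holes of any non-zero temperature. We use three earlier ideas: the transport of spinors along a null hypersurface [13,14], Witten's positivity argument with a horizon boundary [15,16], and the optical form of the Heintze-Karcher inequality [17,18]. Two new steps are needed. One is a mass bound on a light front that may have caustics. The other is an inequality along each ray that controls the tangential electromagnetic field up to extremality.

Section 2 gives the field equations, and Section 3 the explicit solutions and our hypotheses. Section 4 studies the light front. We derive the mass bound in Section 5 and the uniqueness theorem in Section 6. Section 7 concludes.

## 2. The action and the field equations

We set $\Lambda=-3$, choose the sign of the coupling so that electric fields have positive energy, and absorb its magnitude into $F$. The action is

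$$
\frac1{16\pi G}\int d^4x\sqrt{-g}\,\big[R+6+2(p-1)\mathcal F^s\big],\qquad \mathcal F=-\tfrac12F_{\mu\nu}F^{\mu\nu}. \tag{1}
$$

Throughout, $1/2<s\le1$ and

$$
p=\frac{2s}{2s-1}\ge2,\qquad \rho=\mathcal F^s,\qquad c=\mathcal F^{s-1},\qquad
\mathcal M_{\mu\nu}=F_{\mu\lambda}F_\nu{}^\lambda+{*F}_{\mu\lambda}{*F}_\nu{}^\lambda .
$$

The field equations are $dF=0$, $d(c\,{*F})=0$ and

$$
G_{\mu\nu}=3g_{\mu\nu}+T_{\mu\nu},\qquad T_{\mu\nu}=\tfrac p2c\,\mathcal M_{\mu\nu}+\big(\tfrac p2-1\big)\rho\, g_{\mu\nu}. \tag{2}
$$

Equivalently,

$$
R_{\mu\nu}=\tfrac p2c\,\mathcal M_{\mu\nu}-\big(\tfrac p2-1\big)\rho\, g_{\mu\nu}-3g_{\mu\nu}. \tag{3}
$$

For null vectors $L,X$ with $g(L,X)=-1$, expansion in a null frame gives

$$
T(L,X)=\tfrac p2c\,\big[F(L,X)^2+{*F}(L,X)^2\big]-\big(\tfrac p2-1\big)\rho . \tag{4}
$$

## 3. Stationary solutions with toroidal horizon

### 3.1 The explicit family

The known solutions [3,5,6] have the local form

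$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(dy_1^2+dy_2^2),\qquad F=\pm\rho^{1/(2s)}\,dt\wedge dr, \tag{5}
$$

where

$$
\rho=\rho_H\Big(\frac{r_H}{r}\Big)^{2p},\qquad \frac{d(rf)}{dr}=r^2(3-\rho),\qquad f(r_H)=0 .
$$

The surface gravity and the potential difference between infinity and the horizon are

$$
\kappa=\tfrac12(3-\rho_H)r_H,\qquad \Phi_\infty=\pm\frac{\rho_H^{1/(2s)}r_H}{2p-3}. \tag{6}
$$

The ratio $|\Phi_\infty|/\kappa$ increases from $0$ to $\infty$ as $\rho_H$ runs over $[0,3)$. So each pair $\kappa>0$, $\Phi_\infty\in\mathbb R$ occurs exactly once.

Rotation enters through the identifications $(t,y)\sim(t+\omega\cdot l,\,y+l)$, where $l$ runs over a lattice and $|\omega|<1$. For example, take $t=\Xi\tilde t-a\phi$ and $y_1=\Xi\phi-a\tilde t$, with $\Xi=\sqrt{1+a^2}$ and $\phi$ periodic. Then $g_{\tilde t\phi}=a\Xi(f-r^2)$, and the first order in $a$ is the solution of [5].

### 3.2 The general stationary black hole

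We consider smooth solutions with the following properties.

**(H1) Stationarity.** A Killing field $K=\partial_t$ preserves $F$ and is timelike in the exterior. Its space of orbits is $M\cong T^2\times(0,\infty)$, and

$$
ds^2=-V^2(dt+\mathcal A)^2+g_M,\qquad \sup_M V|\mathcal A|_{g_M}<1 . \tag{7}
$$

The inequality says that the slices of constant $t$ are uniformly spacelike. As in Section 3.1, $t$ may shift by constants around the cycles of the torus.

**(H2) Horizon.** $K$ generates a bifurcate Killing horizon with surface gravity $\kappa>0$, across which the fields are smooth. The slices extend smoothly to the bifurcation torus $\partial M$, whose area is $A$. The tensors $g_M,V,\mathcal A$ are smooth up to $\partial M$, where $V=0$ and $|\nabla V|=\kappa$.

**(H3) Infinity.** There are coordinates $z$ and $x^i=(t,y_1,y_2)$ near infinity in which

$$
z^2ds^2=dz^2-dt^2+dy_1^2+dy_2^2+\big[z^3\Theta_{ij}(y)+O(z^4)\big]dx^idx^j \tag{8}
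$$

is $C^4$ up to $z=0$. The components of $c\,{*F}$ are bounded, and $F_{ij}\to0$ uniformly as $z\to0$.

**(H4) Ellipticity.** If $s<1$, the electric and magnetic fields measured by $u=K/V$ satisfy $B^2<(2s-1)E^2$. For $s=1$ there is no condition.

Condition (H3) says that the boundary is flat and carries no applied field. Condition (H4) keeps the field away from the singular point $\mathcal F=0$ of the Lagrangian and makes Gauss's law elliptic. All the non-degenerate charged solutions (5) satisfy (H1)–(H4), whatever their rotation. For a static black hole $\mathcal A=0$, so the inequality in (7) is automatic.

The field equations do not see the shifts of $t$. We set them to zero during the proof and restore them at the end.

The closed forms $i_KF$ and $i_K(c\,{*F})$ vanish on $\partial M$. They therefore equal $d\Phi$ and $d\Psi$, with $\Phi=\Psi=0$ on $\partial M$. By (H3), $\Psi$ is bounded and $\Phi$ tends to a constant $\Phi_\infty$. Also $T=O(z^4)$ in an orthonormal frame, so the $zz$ equation gives $\Theta_{00}=\Theta_{11}+\Theta_{22}$.

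Let $\nu$ be the unit normal of $\partial M$ pointing towards infinity, and $E=\nabla\Phi/V$. We define

$$
\mu=\tfrac32\Theta_{00},\qquad m=\int_{T^2}\mu\,d^2y,\qquad q=\int_{\partial M}c\,E\cdot\nu,\qquad \rho_H=(q/A)^p .
$$

We may take $q\ge0$ by changing the sign of $F$. The energy associated with $K$ is $m/8\pi G$.

## 4. The ingoing light front

### 4.1 Rays and focusing

Let $\tau$ be the earliest arrival time at a point of $M$ of a signal emitted from the conformal boundary at $t=0$. By Fermat's principle, $\tau$ is the distance from that boundary in the Finsler metric $|v|/V-\mathcal A(v)$.

We use the standard properties of such a distance (see, e.g., [19]). It is locally Lipschitz. One minimizing geodesic, which we call a *ray*, leaves each boundary point $y$. It ends at a cut time in $(0,\infty]$ that depends continuously on $y$. The cut locus is closed and has measure zero, and the rays foliate its complement.

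The *front* is the graph $t=\tau$. We identify vectors on $M$ with spacetime vectors orthogonal to $K$. Then $w=V(d\tau+\mathcal A)$ is a unit vector, and the affine null generator of the front is

$$
L=(u+w)/V,\qquad g(K,L)=-1 .
$$

A prime denotes $-\nabla_L$, the derivative with respect to an affine parameter $\lambda$ that increases outwards. The *screen* is the plane orthogonal to $K$ and $L$.

Let $r^2d^2y$ be the area element of the front, and put

$$
x=V^2,\qquad k=1/r',\qquad \iint h:=\int_MhV\,d\mathrm{vol}=\int_{T^2}d^2y\int h\,r^2d\lambda .
$$

On the screen, write $-\nabla L=\chi=(rk)^{-1}\mathbb 1+\sigma$, with $\sigma$ trace-free. Let $\alpha$ and $\zeta$ be the screen parts of $i_LF$ and $\nabla_LK$. Raychaudhuri's equation reads

$$
k'=\tfrac12rk^2\big(|\sigma|^2+\mathcal R\big),\qquad \mathcal R=\mathrm{Ric}(L,L)=p\,c\,|\alpha|^2\ge0 . \tag{9}
$$

Along a ray, (8) gives

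$$
r=z^{-1}\big(1+\tfrac14\Theta_{00}z^3+O(z^4)\big),\qquad d\lambda=-z^{-2}\big(1-\tfrac12\Theta_{00}z^3+O(z^4)\big)dz .
$$

It follows that

$$
x=r^2-\frac\mu r+O(r^{-2}),\qquad x'=2r+\frac\mu{r^2}+O(r^{-3}),\qquad k=1+O(r^{-4}). \tag{10}
$$

In particular $0<k\le1$, and both $r$ and $k$ are non-decreasing outwards. Denote their limits at the inner end of a ray by $r_e$ and $k_e$. Integration by parts gives

$$
Z(y):=\lim_{r\to\infty}\Big(r^3-3\int r^2d\lambda\Big)=r_e^3k_e+\int r^3dk\ \ge0 . \tag{11}
$$

We write $\mathcal Z=\int Z\,d^2y$.

### 4.2 The rays that reach the horizon

Near $\partial M$, the vector $\zeta$ is the screen part of $\nabla V/V$ up to $O(V)$. Killing's equation gives $x''=-2|\zeta|^2+O(1)$. Hence $U=x'/2=-w\cdot\nabla V$ satisfies

$$
\frac{dU}{d\tau}=\kappa^2-U^2+O(V),\qquad \frac{d\ln V}{d\tau}=-U+O(V).
$$

A ray enters a thin collar of $\partial M$ with $U\ge0$. By these equations it never leaves, $V$ decays exponentially along it, and $U\to\kappa$ uniformly as $V\to0$. So the rays become normal to the horizon.

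Let $\mathcal G\subset T^2$ label the rays that have infinite cut time and $r_e>0$. For almost every small $x$, the integral of $U/|\nabla V|$ over the level set $\Gamma_x=\{V^2=x\}$ equals $\int r^2d^2y$ over the rays reaching $\Gamma_x$. Dominated convergence then gives

$$
\int_{\mathcal G}r_e^2\,d^2y=A . \tag{12}
$$

Next we expand the area of $\Gamma_x$. Up to twist terms of order $V^2$,

$$
\frac{\Delta V}{V}=\mathrm{Ric}(u,u),\qquad \mathrm{Ric}_M=\frac{\nabla^2V}{V}+\mathrm{Ric}|_M,\qquad R_M=2G(u,u).
$$

The surface $\partial M$ is totally geodesic, and boost invariance gives $\mathrm{Ric}(u,u)+\mathrm{Ric}(\nu,\nu)=0$ on it. The mean curvature of $\Gamma_x$ is therefore $-V\,\mathrm{Ric}_M(\nu,\nu)/\kappa+o(V)$. The Gauss equation and the Gauss-Bonnet theorem on the torus give

$$
|\Gamma_x|=A+\frac{x}{2\kappa^2}\int_{\partial M}\big(3-T(u,u)\big)+o(x). \tag{13}
$$

We claim that $T(u,u)=\rho+pcB^2\ge|cE|^p$. This is clear for $p=2$. For $p>2$ it amounts to $1+p\beta\ge(1+\beta)^{p/2}$, where $\beta=B^2/\mathcal F<1/(p-2)$ by (H4). By convexity it suffices to check $\beta=1/(p-2)$. There the left side is $2(1+\beta)$, and the right side is at most $\sqrt e\,(1+\beta)$. Jensen's inequality now gives $\int_{\partial M}T(u,u)\ge\rho_HA$.

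For small $x_0$, integrate the derivative of $r^2(x_0-x)_+$ along every ray. Using $x'\le2|\nabla V|$, the coarea formula and (12), we obtain

$$
\int d^2y\int\frac{2r}{k}(x_0-x)_+\,d\lambda\le\int_0^{x_0}\big(|\Gamma_x|-A\big)dx .
$$

Divide by $x_0^2$ and let $x_0\to0$. Since $x'\to2\kappa$, Fatou's lemma and (13) give

$$
\int_{\mathcal G}\frac{r_e}{k_e}\,d^2y\le\frac{(3-\rho_H)A}{2\kappa}.
$$

In particular $\rho_H<3$, and $k_e>0$ almost everywhere on $\mathcal G$. By (12) and the Cauchy-Schwarz inequality,

$$
(3-\rho_H)\int_{\mathcal G}r_e^3k_e\,d^2y\ \ge\ 2\kappa A . \tag{14}
$$

Equality requires $r_ek_e=2\kappa/(3-\rho_H)$ almost everywhere on $\mathcal G$. This is the analogue of the horizon term in the Heintze-Karcher inequalities of [17,18].

### 4.3 Integral identities

We apply Stokes' theorem on the front to $K$-invariant two-forms. At the inner boundary the front may be replaced by a slice of constant $t$. Indeed, $\tau=O(|\ln V|)$, so the flux of a bounded invariant current between the two is $O(V|\ln V|)$.

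We have

$$
c\,\mathcal M(K,L)=cF(L,\nabla\Phi)+{*F}(L,\nabla\Psi),\qquad \rho=cF(L,\nabla\Phi)-{*F}(L,\nabla\Psi).
$$

The first term on each right side is the flux density of $d(\Phi\,c\,{*F})$ and integrates to $q\Phi_\infty$. The second comes from $d(\Psi F)$ and integrates to zero by (H3). Thus

$$
\iint\rho=\iint c\,\mathcal M(K,L)=q\Phi_\infty . \tag{15}
$$

We also note that

$$
\mathcal M(K,L)=\Phi'^2+{*F}(L,K)^2+x|\alpha|^2\ge\Phi'^2 .
$$

The Komar integral of $K$ equals $\kappa A$ at the horizon. Near infinity it equals $\frac12\int r^2x'\,d^2y+o(1)$. The difference is the integral of $\mathrm{Ric}(K,L)$. Equations (3), (10), (11) and (15) therefore give

$$
\tfrac12m=\kappa A-\mathcal Z+(p-1)q\Phi_\infty . \tag{16}
$$

## 5. A lower bound on the mass

The argument of [13,14] requires a smooth null hypersurface, and our front need not be smooth. We instead solve Witten's equation on nearly null Lipschitz hypersurfaces and pass to the limit.

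### 5.1 The spinor identity

We use $K$-invariant two-component spinors, with the spin structure that is periodic on the torus. A spinor $\varepsilon$ defines a future null vector $X(\varepsilon)$, and a future causal vector $Y$ defines the Hermitian form $|\varepsilon|_Y^2=-g(Y,X(\varepsilon))$. Unlabelled norms refer to $u$. The symplectic product is normalized by $|\langle o,\varepsilon\rangle|^2=-g(X(o),X(\varepsilon))$.

Let $\Sigma$ be a compact spacelike hypersurface with unit normal $n$. Let $D$ be the spacetime derivative along $\Sigma$, and $\mathcal D$ the associated Dirac operator. Witten's identity [15,16,20] is

$$
\int_\Sigma\Big(2|D\varepsilon|_n^2-2|\mathcal D\varepsilon|_n^2+G(n,X(\varepsilon))\Big)
=\int_{\partial\Sigma}\Big(-\theta_N|\varepsilon_0|^2+\theta_L|\varepsilon_1|^2+\mathrm{Re}(\bar\varepsilon_1\eth\varepsilon_0)\Big). \tag{17}
$$

On the boundary, $\varepsilon=\varepsilon_0\iota+\varepsilon_1o$ with $\langle o,\iota\rangle=1$. The null normals $N=X(\iota)$ and $L=X(o)$ point out of and into the domain, and $\theta_N,\theta_L$ are their expansions. The operator $\eth$ is the usual tangential spin- and boost-weighted derivative, with a numerical factor absorbed.

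Fix a small $\tau_0$ and a large $\tau_1$, and put

$$
S_i=\{\tau=\tau_i\},\qquad \Omega_1=\{\tau_0<\tau<\tau_1\},\qquad\Omega_2=\{\tau>\tau_1\}.
$$

By the coarea formula we may choose $\tau_1$ so that almost every point of $S_1$ lies off the cut locus. For $0<\delta\le1$, let $\Sigma_\delta$ be the graph of

$$
h=(1-\delta)\min(\tau,\tau_1)
$$

over $\{\tau\ge\tau_0\}\cup\partial M$. It is Lipschitz and uniformly spacelike, and it is regular near both boundaries. The interior terms of (17) involve only first derivatives of $h$. By mollification, (17) holds on $\Sigma_\delta$ for $H^1$ spinors satisfying the boundary conditions below.

Choose $o$ on $S_0$ with $X(o)=L$ and with its flag along $\partial_{y_1}$. Extend it along the rays by parallel transport. We impose

$$
\varepsilon_0=j\ \text{ on }S_0,\qquad \varepsilon_0=0\ \text{ on }\partial M,\qquad j\in\{0,1\}. \tag{18}
$$

The boundary term on $\partial M$ vanishes, because both expansions vanish there.

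On $S_0$ we have $\theta_L=-2/(rk)$, and (8) gives $\eth1=O(r^{-3})$. The tangential part $K^T$ of $K$ is $O(r^{-2})$. Taking the trace of Killing's equation along $S_0$ gives

$$
\int_{S_0}\theta_N=-\tfrac12\int_{S_0}(x+|K^T|^2)\theta_L=\int r^3d^2y-m+o(1),
$$

where $r$ is evaluated on $S_0$ and $o(1)$ refers to $\tau_0\to0$. The right side of (17) is therefore at most

$$
j\Big(m-\int r^3d^2y+o(1)\Big)-\int_{S_0}\frac{|\varepsilon_1|^2}{r}. \tag{19}
$$

### 5.2 Solving Witten's equation

Put $w_\delta=V(dh+\mathcal A)$, and let $e_i$ be an orthonormal frame on $M$. The gradient term of (17) is

$$
Q=2\int\Big(g_M^{il}+\frac{w_\delta^iw_\delta^l}{1-|w_\delta|^2}\Big)(D_i\varepsilon,D_l\varepsilon)_{u+w_\delta}\,d\mathrm{vol},\qquad D_i=\nabla_{e_i+w_{\delta i}u}. \tag{20}
$$

The curvature term is $\int G(u+w_\delta,X(\varepsilon))\,d\mathrm{vol}$. Let $Q_2$ be the part of $Q$ over $\Omega_2$, and set

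$$
\mathcal N=j+Q+\int_{S_0}|\varepsilon_1|^2/r .
$$

Below, constants $C$ are independent of $\delta$. Constants $C_0$ are also independent of $\tau_0$ and $\tau_1$.

*Estimates on $\Omega_1$.* Here $w_\delta=w+O(\delta)$, and $1-|w_\delta|$ is comparable to $\delta$ by (7). The form $|\cdot|^2_{u+w_\delta}$ has eigenvalues $1\pm|w_\delta|$. Up to $O(\delta)$, the eigenspinor of the smaller one is $o$. Invariance under $K$ gives $|\nabla_u\varepsilon|\le C|\varepsilon|$. So (20) implies

$$
\int_{\Omega_1}\Big(\delta^{-1}|\langle o,\nabla_L\varepsilon\rangle|^2+|\nabla_L\varepsilon|^2+\delta|\nabla\varepsilon|^2\Big)\le C\Big(Q+\delta\int_{\Omega_1}|\varepsilon|^2\Big). \tag{21}
$$

Now integrate inwards along the rays from $S_0$. Their lengths in $\Omega_1$ are bounded and their area element decreases, so caustics do not affect the constants. For small $\delta$ we obtain

$$
\int_{\Omega_1}|\varepsilon|^2\le C\mathcal N,\qquad
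\int_{\Omega_1}|\langle o,\varepsilon\rangle-j|^2+\int_{S_1}|\langle o,\varepsilon\rangle-j|^2\le C\delta\mathcal N. \tag{22}
$$

*Estimates on $\Omega_2$.* By Section 4.2, $\Omega_2$ is a collar of width $O(\ell)$, where $\ell=\sup_{\Omega_2}V\to0$ as $\tau_1\to\infty$. Its boundary $S_1$ is a Lipschitz graph of small slope over $\partial M$.

Let $\Pi$ be the orthogonal projection onto the spinors with $X\propto u-\nabla V/|\nabla V|$. It is smooth in the collar, and $\Pi\varepsilon=0$ on $\partial M$. Integration along the gradient lines of $V$ gives

$$
\int_{S_1}|\Pi\varepsilon|^2\le C_0\ell\Big(Q_2+\int_{\Omega_2}|\varepsilon|^2\Big),\qquad
\int_{\Omega_2}|\varepsilon|^2\le C_0\Big(\ell\int_{S_1}|\varepsilon|^2+\ell^2Q_2\Big).
$$

The rays are almost normal to the horizon, so $|\varepsilon|^2\le C_0(V|\langle o,\varepsilon\rangle|^2+|\Pi\varepsilon|^2)$ on $S_1$. For small $\ell$ these three bounds combine to

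$$
\int_{\Omega_2}|\varepsilon|^2+\ell\int_{S_1}|\varepsilon|^2\le C_0\ell^2\Big(Q_2+\int_{S_1}|\langle o,\varepsilon\rangle|^2\Big). \tag{23}
$$

*Existence.* By (4), the curvature integrand is at least $-C|\langle o,\varepsilon\rangle|^2-C\delta|\varepsilon|^2$ on $\Omega_1$. It is at least $-C_0|\varepsilon|^2$ on $\Omega_2$. If $\mathcal D\varepsilon=0$, then (17), (19), (22) and (23) give

$$
\mathcal N\le Cj+(C\delta+C_0\ell^2)\mathcal N .
$$

Taking first $\ell$ and then $\delta$ small, we conclude that $\mathcal N\le Cj$. In particular the problem with $j=0$ has only the zero solution.

For every $\delta\in(0,1]$ and $j=0$, identity (17) also gives $\|\varepsilon\|_{H^1}\le C_\delta(\|\mathcal D\varepsilon\|_{L^2}+\|\varepsilon\|_{L^2})$. The operators $\mathcal D$ are thus semi-Fredholm. They depend continuously on $\delta$ in norm, so their index is constant.

At $\delta=1$ the hypersurface is the smooth slice $t=0$, and $\mathcal D$ is its Dirac operator up to a term of order zero. With the chirality conditions (18), its index is a signed sum of the Dirac indices of the boundary components [21]. These vanish on a torus.

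For small $\delta$, therefore, $\mathcal D\varepsilon=0$ has a unique solution with $j=1$, and its $\mathcal N$ is bounded independently of $\delta$.

### 5.3 The null limit

Let $\delta\to0$ along a subsequence. By (21) and (22), $\varepsilon$ and $\nabla_L\varepsilon$ converge weakly in $L^2(\Omega_1)$, while $\langle o,\varepsilon\rangle\to1$ strongly. For a screen vector $e_a$,

$$
\langle o,\nabla_a\varepsilon\rangle=e_a\langle o,\varepsilon\rangle-\langle\nabla_ao,\varepsilon\rangle .
$$

Off the cut locus, the first term on the right tends to zero as a distribution.

We keep the name $\varepsilon$ for the limit. It satisfies $\nabla_L\varepsilon=\xi o$ for some function $\xi$. Replacing $w_\delta$ by $w$ in the derivatives and spinor projections produces errors $O(\delta)(|\nabla\varepsilon|+|\varepsilon|)$, which tend to zero in $L^2$ by (21). Weak lower semicontinuity in (20) gives

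$$
\liminf\,(Q-Q_2)\ge\iint_{\Omega_1}\Big(|\xi|^2+2\sum_a|\langle\nabla_ao,\varepsilon\rangle|^2\Big). \tag{24}
$$

The null vector $X=X(\varepsilon)$ has $g(L,X)=-1$. Hence

$$
X=K+b+\tfrac12(|b|^2-x)L
$$

for a screen vector $b$. Differentiating $X(\varepsilon)$ and $|\langle o,\varepsilon\rangle|^2$, and using Killing's equation, we find

$$
2|\xi|^2=|\nabla_LX|^2=|\zeta-b'|^2,\qquad
-2\,\mathrm{Re}\langle\nabla_ao,\varepsilon\rangle=g(X,\nabla_aL)=(\zeta-\chi b)_a .
$$

Here $b'$ is projected onto the screen. The integrand of (24) is therefore at least

$$
P:=\tfrac12|\zeta-b'|^2+\tfrac12|\zeta-\chi b|^2\ \ge\ \tfrac14|b'-\chi b|^2 . \tag{25}
$$

The curvature term is also lower semicontinuous, because $G(L,X(\varepsilon))+C|\langle o,\varepsilon\rangle|^2$ is a non-negative Hermitian form. Moreover $F(L,X)=\Phi'+\alpha(b)$. Define

$$
W=\tfrac p2c\,\big(\Phi'+\alpha(b)\big)^2+P\ \ge0 .
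$$

We insert (4), (11), (15), (19) and (23) into (17). The result is

$$
\iint_{\Omega_1}W+\tfrac12\lim Q_2\le m-\mathcal Z+\big(\tfrac p2-1\big)q\Phi_\infty+o(1)
$$

as $\tau_0\to0$ and $\tau_1\to\infty$. In particular $\lim Q_2$ stays bounded. Since $|b|^2\le 2V|\varepsilon|^2$, estimate (23) then shows that $\int_{S_1}|b|^2\to0$.

Choose a sequence of cutoffs along which $b|_{S_1}\to0$ on almost every ray of $\mathcal G$. Let $I(y)$ be the lower limit of the truncated ray integrals $\int Wr^2d\lambda$. Fatou's lemma gives the mass bound

$$
\boxed{\ m-\mathcal Z+\big(\tfrac p2-1\big)q\Phi_\infty\ \ge\ \int_{\mathcal G}I(y)\,d^2y\ } \tag{26}
$$

On almost every ray of $\mathcal G$ we have $r_e,k_e>0$ and $I(y)<\infty$. By (9), $\chi$ is then integrable up to the horizon. By (25) and Gronwall's inequality, a subsequence realizing $I(y)$ converges uniformly on bounded intervals of $\lambda$, and its derivatives converge weakly in the interior. So on almost every ray of $\mathcal G$ there is an absolutely continuous screen field $b$ with

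$$
b=0\ \text{ at the horizon},\qquad I(y)\ge\int W\,r^2d\lambda . \tag{27}
$$

## 6. Uniqueness of the charged rotating toroidal black holes

Eliminating $m$ between (16) and (26) gives

$$
2\kappa A-3\mathcal Z+\big(\tfrac52p-3\big)q\Phi_\infty\ge\int_{\mathcal G}I\,d^2y . \tag{28}
$$

We now prove the opposite inequality and examine the case of equality.

### 6.1 The electromagnetic term

Following Thomson's principle in electrostatics, we compare the true field with one whose flux runs along the rays. On the rays of $\mathcal G$ put $\rho_0=\rho_H(r_e/r)^{2p}$. Then $r^2\rho_0^{1/p}=qr_e^2/A$, so (12) gives

$$
\iint_{\mathcal G}\rho_0^{1/p}\,\Phi'=q\Phi_\infty . \tag{29}
$$

The numbers

$$
n_0=p(2p-3),\qquad n_1=\tfrac12(p-2)(2p-3),\qquad n_2=p(p-2)
$$

are non-negative and satisfy $n_0-n_1-n_2=\frac52p-3$. Put $Y=\sqrt c\,|\Phi'|$. Equations (15) and (29) imply

$$
\big(\tfrac52p-3\big)q\Phi_\infty\le\iint_{\mathcal G}\big(n_0\rho_0^{1/p}\Phi'-n_1\rho-n_2Y^2\big).
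$$

We have dropped the rays outside $\mathcal G$. This is allowed because $\rho>0$ when $p>2$, and $n_1=n_2=0$ when $p=2$.

For $p>2$ we have $|\Phi'|=\rho^{(p-2)/(2p)}Y$. The weighted inequality of arithmetic and geometric means gives

$$
n_0\rho_0^{1/p}|\Phi'|\le n_1\rho+n_2Y^2+p\sqrt{\rho_0}\,Y+\tfrac32(p-2)\rho_0 ,
$$

since the four coefficients on the right sum to $n_0$. For $p=2$ this is an identity. By (9) we also have

$$
c\,\big(\Phi'+\alpha(b)\big)^2\ge2\sqrt{\rho_0}\,\Big(Y-\sqrt{\mathcal R/p}\,|b|\Big)-\rho_0 .
$$

Together these yield

$$
n_0\rho_0^{1/p}\Phi'-n_1\rho-n_2Y^2-W\le(2p-3)\rho_0+\sqrt{p\rho_0\mathcal R}\,|b|-P . \tag{30}
$$

Since $d\lambda=k\,dr$, the first term on the right integrates to

$$
(2p-3)\int\rho_0r^2d\lambda=\rho_Hr_e^3k_e+\int\rho_0r^3dk . \tag{31}
$$

### 6.2 An inequality along each ray

Fix $\gamma$ with $\rho_H<\gamma<3$. We claim that

$$
\int\sqrt{p\rho_0\mathcal R}\,|b|\,r^2d\lambda\le\tfrac14\int|b'-\chi b|^2r^2d\lambda+\int(\gamma-\rho_0)r^3dk . \tag{32}
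$$

To prove it, set

$$
\vartheta=\frac{p\rho_0}{2(\gamma-\rho_0)},\qquad \xi_1=\frac{rk|\sigma|}{\sqrt2},\qquad \xi_2=rk\sqrt{\mathcal R/2}.
$$

By (9) and the definition of $\rho_0$,

$$
rk'=\xi_1^2+\xi_2^2,\qquad r\frac{d\vartheta}{dr}=-2p\vartheta-4\vartheta^2,\qquad \chi(b,b)\le\frac{1+\xi_1}{rk}|b|^2 .
$$

Differentiating, and completing the square in $b'-\chi b$, we find

$$
\begin{aligned}
\Big(\frac{r\vartheta}{k}|b|^2\Big)'-\frac{r^2}{4}|b'-\chi b|^2
&\le\frac{|b|^2}{k^2}\Big[3\vartheta+r\frac{d\vartheta}{dr}+4\vartheta^2+\vartheta\big(2\xi_1-\xi_1^2-\xi_2^2\big)\Big]\\
&=-\frac{\vartheta|b|^2}{k^2}\Big[2p-4+(1-\xi_1)^2+\xi_2^2\Big].
\end{aligned}
$$

The Cauchy-Schwarz inequality gives $\big[(1-\xi_1)^2+\xi_2^2\big](\xi_1^2+\xi_2^2)\ge\xi_2^2$. Therefore

$$
\frac{\vartheta|b|^2}{k^2}\big[(1-\xi_1)^2+\xi_2^2\big]+(\gamma-\rho_0)r^3k'\ \ge\ \frac{r|b|}{k}\sqrt{2p\rho_0}\,\xi_2=r^2\sqrt{p\rho_0\mathcal R}\,|b| .
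$$

Since $p\ge2$, the last two displays imply

$$
r^2\sqrt{p\rho_0\mathcal R}\,|b|+\Big(\frac{r\vartheta}{k}|b|^2\Big)'\le\frac{r^2}{4}|b'-\chi b|^2+(\gamma-\rho_0)r^3k' .
$$

Integrate outwards from the horizon. The boundary term vanishes there by (27), and it is non-negative at the upper end. This proves (32).

### 6.3 Rigidity

We insert (30)–(32) into (28), using (11), (25) and (27). This gives

$$
3\int_{T^2\setminus\mathcal G}Z\,d^2y+(3-\gamma)\int_{\mathcal G}d^2y\int r^3dk+\Big[(3-\rho_H)\int_{\mathcal G}r_e^3k_e\,d^2y-2\kappa A\Big]\le0 . \tag{33}
$$

Each of the three terms is non-negative, the last by (14). Hence all three vanish.

*The front has no caustics.* We now have $k\equiv1$ on almost every ray. By (9) and continuity, $\sigma=\alpha=0$ on every ray. Moreover $r_e=0$ almost everywhere outside $\mathcal G$, and

$$
r_e=r_H:=\frac{2\kappa}{3-\rho_H}
$$

almost everywhere on $\mathcal G$, which has positive measure by (12).

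Because $k\equiv1$, the value $r_e$ equals $r|_{S_0}$ minus the affine length of the ray beyond $S_0$. This length is continuous in $y$, since the cut time is continuous and $V$ decays uniformly exponentially near the horizon. The torus is connected, so $r_e\equiv r_H$. Thus $\mathcal G$ has full measure. The rays with infinite cut time form a closed set, so every ray reaches the horizon.

*The metric has no cross terms.* Since $\mathcal R=0$, inequality (32) is no longer needed. Repeating the derivation of (33) with the term $P$ of (30) retained shows that $P=0$. Then $b'=\chi b$, so $b=0$ by (27), and hence $\zeta=0$.

Use $v=t-\tau$, $r$ and the ray label $y$ as coordinates. Then $K=\partial_v$ and $L=-\partial_r$. As the shear vanishes,

$$
ds^2=-x\,dv^2+2\,dv\,dr+2h_a\,dv\,dy^a+r^2(dy_1^2+dy_2^2).
$$

The condition $\zeta=0$ reads $\partial_rh_a=0$, while (8) gives $h_a=O(1/r)$. So $h_a=0$.

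*The fields are homogeneous.* Since $\alpha=0$, we have $F_{ra}={*F}_{ra}=0$. By the electromagnetic field equations, $F_{12}$ and $c\,{*F}_{12}$ are constant along each ray. The first vanishes by (H3). The second shows that $r^2|\Phi'|^{2s-2}\Phi'$ depends only on $y$.

On every ray $\int_{r_H}^\infty\Phi'dr=\Phi_\infty$, so this function of $y$ is constant. It follows that $F=\Phi'(r)\,dv\wedge dr$ and $\rho=\rho_H(r_H/r)^{2p}$.

Finally, contracting (2) with $L$ and $K-\frac12xL$ gives $\partial_r(rx)=r^2(3-\rho)$. Since $x=0$ at $r_H$, we get $x=f(r)$. With $dt=dv-dr/f$ we recover (5). Restoring the shifts of $t$ gives our main result.

> **Theorem.** Let $1/2<s\le1$. Every solution of the Einstein-power-Maxwell equations satisfying (H1)–(H4) has the exterior
>
> $$
> \boxed{\begin{gathered}
> ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(dy_1^2+dy_2^2),\qquad f=r^2-\frac\mu r+\frac{\rho_H\,r_H^{2p}}{(2p-3)\,r^{2p-2}},\\
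> F=\pm\rho_H^{1/(2s)}\,(r_H/r)^{2p-2}\,dt\wedge dr,
> \end{gathered}}
> $$
>
> with $0\le\rho_H<3$, a constant $\mu$ fixed by $f(r_H)=0$, and identifications $(t,y)\sim(t+\omega\cdot l,\,y+l)$. It is determined by the boundary lattice, the rotation $\omega$, the surface gravity $\kappa$ and the potential $\Phi_\infty$.

We close with three remarks.

First, the slowly rotating solution of [5] is the first-order term of the only family that exists under these hypotheses. Its radial ansatz follows from the field equations. The Smarr formula of [5], which in our variables is $3m=2\kappa A+2p\,q\Phi_\infty$, consequently holds in the co-rotating frame for every such black hole.

Second, for $s=1$ and $\mathcal A=0$ the theorem is a static uniqueness theorem for the toroidal Reissner-Nordström-anti-de Sitter black hole. It excludes striped and crystalline black holes of this topology at every non-zero temperature, constant potential and period. This includes branches disconnected from the homogeneous one, which a perturbative analysis cannot detect.

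Third, the restriction $s\le1$ is used in the signs of $n_1$, $n_2$ and $2p-4$. The explicit solutions also exist for $1<s<3/2$, and our proof does not cover that range.

## 7. Conclusions

For $1/2<s\le1$, we have shown that the known charged rotating toroidal black holes of Einstein-power-Maxwell theory are the only solutions satisfying (H1)–(H4). The result is exact in the rotation, holds for all charges below extremality, and assumes no spatial symmetry. It follows from the mass bound (26), the Komar identity (16), the horizon inequality (14) and the ray inequality (32). The powers $1<s<3/2$, degenerate or disconnected horizons, and solutions that violate the causal conditions in (H1) are not treated here.
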